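# Decay of Kinematic Waves in the Disordered Drop-Push Process: Rigorous Exponents and the Relevance of Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain rigorous results for the dynamics of the drop-push process with quenched disorder. Tripathy and Barma conjectured that its height correlation function grows as $S^2(t)\sim t^{2/3}$ whenever kinematic waves have nonzero speed. We prove this, for almost every sample and on average, for independent wells with uniformly convex escape rates. The class includes the model they simulated, and no bound on depths or rates is needed. We also find the upper tail of the height, with its exact constant. For all nondecreasing rates with nonzero curvature of the current, we show that the root-mean-square width of the wave grows at least with the Kardar–Parisi–Zhang exponent $2/3$. Nonzero wave speed alone is not sufficient for the conjecture: broadly distributed depths violate it, and disorder correlations decaying as $r^{-a}$ change the exponent exactly when $a<2/3$.

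PACS numbers: 05.60.-k, 05.40.-a, 02.50.Ey, 05.70.Ln

Can frozen disorder change the way a travelling density wave dies out? Tripathy and Barma [1] addressed this for the disordered drop-push process (DDPP), whose steady state they found exactly. From a scaling argument and simulations they conjectured that it cannot, provided the wave speed $c_0=\partial J_0/\partial\rho$ is nonzero. Here $J_0$ is the current and $\rho$ the density. In this Letter we prove their conjecture for a large class of wells, using bounds that hold in each individual sample. The bounds separate the intrinsic decay of the wave from the disorder in its arrival time, and so also show when the conjecture fails. One of them requires only that the escape rates be nondecreasing.

On large scales a density fluctuation is the slope of a height field which drifts at speed $c_0$. The change of height seen in the drifting frame has variance $S^2(t)\sim t^{2\beta}$, with $\beta=1/3$ in the pure Kardar–Parisi–Zhang (KPZ) class [2]. For disordered systems this value has been supported by simulations and renormalization-group arguments [1,3]. Petrov [4] solved the DDPP with unit depths and a step initial condition, and found KPZ fluctuations for smoothly varying rates. For homogeneous systems, $\beta=1/3$ has been proved without exact solutions under strong convexity or concavity assumptions. Balázs, Komjáthy and Seppäläinen [5] treated zero-range processes. Landon and Sosoe [6], and recently Kołodziejek, Sorensen and Zeng [7], treated other families and obtained tail bounds. Our condition (1) below is the analogue of the hypotheses of [5,7].

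Much less is known without such assumptions. For general lattice gases with nonzero curvature of the current, Quastel and Valkó bounded the mean-square spread of a fluctuation below by $t^{5/4}$, in the sense of Laplace transforms. They reached $t^{4/3}$ for finite-range exclusion by comparison with a solvable model [8]. Doyon [9] derived the KPZ exponent as a lower bound, assuming clustering of three-point functions. We obtain such a bound unconditionally for the DDPP.

In the DDPP, site $i$ of the line carries a well of finite depth $l_i$. A well holding $n$ particles ejects one to the right at rate $\epsilon_i(n)$. The net effect of the ensuing pushes is to add a particle to the first well beyond $i$ that has room. We always assume $0=\epsilon_i(0)<\epsilon_i(1)\le\dots\le\epsilon_i(l_i)$. We call the rates *uniformly convex* if, for some $q>1$ independent of $i$, the increments $d_i(n)=\epsilon_i(n)-\epsilon_i(n-1)$ obey

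$$d_i(n+1)\ge q\,d_i(n),\qquad 1\le n<l_i. \tag{1}$$

This is automatic for unit depths, the case simulated in [1]. It holds for any finite collection of well types with strictly convex rates. It also holds for activated rates $\epsilon_i(n)=\epsilon_0e^{-b(l_i-n)}$, $n\ge1$, with $b>\ln2$ and an arbitrary distribution of depths.

The steady state with current $J_0=z$ is the product of the distributions [1]

$$\pi_i(n)=\frac{z^n}{Z_i(z)\,\epsilon_i(1)\cdots\epsilon_i(n)},\qquad 0\le n\le l_i. \tag{2}$$

Burke's argument [10] reduces the infinite system to a finite one. A single well fed by a Poisson stream of rate $z$ is a reversible birth–death chain with stationary law (2). Time reversal exchanges its arrivals and departures, an overflow counting as both. Its output is therefore Poisson of rate $z$, and the past output is independent of the present occupation. By induction, any string of wells fed in this way has the product steady state and Poisson output. These strings are mutually consistent, and they define the stationary process on the line.

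We thus consider wells $1,\dots,x$, with Poisson injection into well $1$ and a sink at $x+1$ which is empty at time $0$. Let $I(t)$ be the number of injections in $(0,t]$, and let $N=\sum_{i\le x}n_i$. The net number of particles crossing the space-time segment from $(0,0)$ to $(x,t)$ is

$$H=I(t)-N(t)=n_{x+1}(t)-N(0). \tag{3}$$

The correlation function $S^2(t)$ of [1] is $\operatorname{Var}H$ at $x=\lfloor c_0t\rfloor$. Angular brackets, $\mathrm P$ and $\operatorname{Var}$ refer to a fixed sample, and an overbar denotes the disorder average. Let $\chi_i$ and $\kappa_i$ be the second and third cumulants of $\pi_i$. With $R(z)=\langle N\rangle$, define

$$X=\sum_{i\le x}\chi_i=zR',\qquad V=\sum_{i\le x}(\chi_i-\kappa_i)=-z^2R'',\qquad \Delta=zt-X. \tag{4}$$

The quantity $V$ measures the curvature of the current. In a pure system it equals $\chi^2J_0''(\rho)\,t$ at $x=c_0t$.

We follow the wave by injecting one extra particle. Let $A_y$ add a particle to the first of the sites $y,\dots,x+1$ that has room. These operators commute. A hop from well $i$ takes a configuration $\eta$ to $B_i\eta=A_{i+1}(\eta-e_i)$, where $e_i$ denotes one particle at $i$. If well $y$ has room in $\eta$, then

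$$B_iA_y\eta=A_yB_i\eta\quad(n_i\ge1),\qquad B_yA_y\eta=A_{y+1}\eta. \tag{5}$$

Couple all copies of the system by giving each well a unit-intensity Poisson set of points $(s,u)$ with $u>0$. Well $i$ hops at time $s$ if $u\le\epsilon_i(n_i)$. Since the rates are nondecreasing, (5) shows that two copies which differ by one particle continue to do so, and that the discrepancy moves only to the right. Let $T$ be the time at which an extra particle, injected into the steady state at time $0$, reaches the sink. Here and below $H$ refers to the copy without the extra particle.

The transit time determines the height fluctuations through

$$z\langle T\rangle=X,\qquad \operatorname{Var}H=z\langle|T-t|\rangle. \tag{6}$$

Identities of this type are known for homogeneous systems [11]. To derive (6), write the generator of the finite chain as $L=\sum_iL_i+zD$. Here $L_i$ describes hops from well $i$, and $Df=f\circ A_1-f$. Differentiating the stationarity condition $\pi L=0$ in $z$ gives $\pi'L=-\pi D$ and $\pi''L=-2\pi'D$. If $\nu$ has total mass zero, the unique zero-mass solution of $\mu L=-\nu$ is $\int_0^\infty\nu e^{uL}du$, which converges exponentially. Hence

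$$R'=\int_0^\infty\langle D_uN\rangle\,du,\qquad R''=\int_0^\infty\!\!\int_0^\infty\langle D_uD_vN\rangle\,du\,dv, \tag{7}$$

with absolutely convergent integrals. In (7), $N$ is evaluated at time $0$, and $D_u$ is the change caused by an extra injection at time $-u$. Now $D_uN$ is the indicator that this particle has transit time $T_u>u$, and $T_u$ is distributed as $T$. Thus $R'=\langle T\rangle$.

Next we use the Mecke formula [12]. The covariance of a bounded observable with the number of injections in a time interval equals $z$ times the integral, over that interval, of its mean response to an extra injection. This gives $\operatorname{Cov}(I(t),N(t))=z\int_0^t\mathrm P(T>u)\,du$. Therefore $\operatorname{Var}H=z\langle t+T-2\min(T,t)\rangle$, which proves (6).

Writing $Y=zT-X$, we have $\langle Y\rangle=0$ and $\operatorname{Var}H=\langle|Y-\Delta|\rangle$. Jensen's inequality and the triangle inequality then yield

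$$\max\{|\Delta|,\tfrac12\langle|Y|\rangle\}\le\operatorname{Var}H\le|\Delta|+\langle|Y|\rangle. \tag{8}$$

Our first result is that curvature forces the wave to spread.

**(I)** *For arbitrary nondecreasing rates, in every sample,*

$$|V|\le70\,\max\{1,\langle Y^2\rangle^{3/4}\}. \tag{9}$$

When $|V|$ grows in proportion to $x$, the arrival time of the wave therefore has variance at least of order $x^{4/3}$.

To show this we test the response against quadratic density fluctuations, as in [9]. The coupling takes the place of the clustering assumption. Choose the unit of time so that $z=1$, and put $\sigma=\max\{1,\langle Y^2\rangle^{1/2}\}$. The integrand for $R''$ in (7) is symmetric, so we may order $u$ and $v$ by their distance from $X$:

$$R''=2\int_0^\infty du\int_{v>0,\ |v-X|<|u-X|}\langle D_vD_uN\rangle\,dv=2\int_0^\infty\langle\mathbf 1_{\{T_u>u\}}\,\mathcal N_u\rangle\,du. \tag{10}$$

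The second equality is the Mecke formula. The variable $\mathcal N_u$ is the number of injections at the times $-v$ covered by the inner integral, minus its mean. It is a centred Poisson variable with parameter $\mu\le2r$, where $r=|u-X|$.

Since $\langle\mathcal N_u\rangle=0$, for $u<X$ we may replace the event $\{T_u>u\}$ by its complement, at the cost of a sign. The event then implies $|T_u-X|\ge r$ for every $u$, so its probability is at most $\sigma^2/r^2$. For $r\le\sigma$ we bound the last integrand in (10) by $\langle\mathcal N_u^2\rangle^{1/2}\le\sqrt{2r}$. For $r>\sigma$ we use Hölder's inequality with $\langle\mathcal N_u^6\rangle=\mu+25\mu^2+15\mu^3\le41(2r)^3$. Each $r$ arises from at most two values of $u$, so

$$|V|\le4\int_0^\sigma\!\sqrt{2r}\,dr+4\cdot41^{1/6}\!\int_\sigma^\infty\!\sqrt{2r}\,(\sigma/r)^{5/3}dr<70\,\sigma^{3/2}.$$

This is (9).

For uniformly convex rates there is a matching upper bound. From now on $c$ and $C$, and the constants implied by $O(\cdot)$, depend only on $q$. We put $\tilde H=H-\langle H\rangle$ and $\lambda_0=\min\{\ln q,1/3\}$.

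**(II)** *Assume (1). In every sample $V>0$. For all $x\ge1$, $t\ge0$, $r\ge0$ and $0\le\lambda\le\lambda_0$,*

$$\mathrm P(|Y|>r)\le2\exp\!\big[-c\min(r,\,r^3/x^2)\big], \tag{11}$$

$$|\Delta|\le\operatorname{Var}H\le|\Delta|+Cx^{2/3}, \tag{12}$$

$$\ln\langle e^{\lambda\tilde H}\rangle=\tfrac16V\lambda^3+O(1+|\Delta|\lambda^2+x\lambda^4). \tag{13}$$

*If $V>70$, then also $\operatorname{Var}H\ge cV^2x^{-4/3}$.*

We first need two properties of a single well, and drop its index. Summing (1) gives $\epsilon(n+1)\ge q\epsilon(n)$. If $n_*$ is a most probable occupation, it follows that $\pi(n_*\pm k)\le q^{-k(k-1)/2}$. The second, third and fourth cumulants are thus bounded in terms of $q$ alone, whatever the depth, the rates and the fugacity.

The second property is $\chi>\kappa$ (compare the Appendix of [5]). The quadratic

$$Q(n)=(n-\langle n\rangle)^2-(\kappa/\chi)(n-\langle n\rangle)-\chi$$

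is orthogonal under $\pi$ to all linear functions, so it has two distinct zeros in $[0,l]$. Interpolate $\epsilon$ linearly and subtract its chord through these zeros. By convexity the remainder is nonnegative where $Q>0$ and nonpositive where $Q<0$. Hence $\langle\epsilon Q\rangle\ge0$. On the other hand, (2) gives

$$\langle\epsilon Q\rangle=z\big[\langle Q(n+1)\rangle-\pi(l)Q(l+1)\big]=z\big[1-\kappa/\chi-\pi(l)Q(l+1)\big].$$

As $Q(l+1)>0$, we obtain $\chi>\kappa$, and hence $V>0$.

Now let $\langle\cdot\rangle_{\theta,\phi}$ describe the chain started from the product measure with fugacity $ze^\theta$ and fed at rate $ze^\phi$. A semicolon restricts an average to an event. The central step is that, for $0\le\lambda\le\ln q$,

$$\begin{aligned}&\langle e^{\lambda H};\,T\le t\rangle_{\theta,\phi}\ \text{ is nondecreasing in }\theta,\\ &\langle e^{\lambda H};\,T>t\rangle_{\theta,\phi}\ \text{ is nonincreasing in }\phi.\end{aligned} \tag{14}$$

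Related monotonicity is obtained in [5] by tracking the labels of many discrepancies, and in [7] from a variational formula. We use instead a maximum principle for two added particles.

Put $p=e^\lambda$. For a function $F$ of the configuration, including the sink, define

$$K(\eta;y,w)=F(A_yA_w\eta)-F(A_w\eta)-p\,[F(A_y\eta)-F(\eta)].$$

Call $F$ *admissible* if, for all $\eta$ and all $1\le y\le w\le x+1$,

$$F(A_w\eta)\ge F(A_y\eta),\qquad K(\eta;y,w)\ge0. \tag{15}$$

Consider first $F_0=\sum_{0\le k<n_{x+1}}p^k$. The difference $F_0(A_y\eta)-F_0(\eta)$ equals $p^{n_{x+1}}$ if wells $y,\dots,x$ are all full, and is zero otherwise. In the former case $A_w$ also adds its particle to the sink. Both inequalities follow, so $F_0$ is admissible. Injection, $F\mapsto F\circ A_1$, preserves admissibility because the $A$'s commute.

To treat hops, let $U_i=1+\delta L_i$, with $\delta\epsilon_i(l_i)\le1$ for all $i\le x$. This is a step in which well $i$ hops with probability $\delta\epsilon_i(n_i)$. We couple this step in different configurations through one uniform random number. We claim that $U_iF$ is admissible if $F$ is.

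Moving $y$ and $w$ to the first sites that have room changes none of the configurations in (15). We may therefore assume that both have room. Write $\nabla=F(A_{y+1}\eta)-F(A_y\eta)$. For every function $F$ and $y\le x$,

$$F(A_yA_{y+1}\eta)-F(A_y^2\eta)=K(\eta;y,y+1)-K(\eta;y,y)+\nabla. \tag{16}$$

There are three cases.

(a) Suppose $y<w$. By (5), the step replaces $(\eta;y,w)$ by itself or by one of $(B_i\eta;y,w)$, $(\eta;y+1,w)$ and $(\eta;y,w+1)$. It does so simultaneously in all four configurations that enter $K$, and the two indices remain ordered. Each inequality in (15) for $U_iF$ is thus an average of the same inequalities for $F$. The first inequality is trivial for $y=w$, so it now holds in general.

(b) Suppose $y=w$ and this site has room for two more particles. If $i\ne y$, the configurations hop together and the previous argument applies. If $i=y$, let $n=n_y$. Using (5) and (16), the value of $K(\eta;y,y)$ for $U_yF$ is

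$$\begin{aligned}&[1-\delta\epsilon_y(n+2)]\,K(\eta;y,y)+\delta\epsilon_y(n)\,K(B_y\eta;y,y)\\&\quad+\delta[d_y(n+1)+d_y(n+2)]\,K(\eta;y,y+1)+\delta[d_y(n+2)-p\,d_y(n+1)]\,\nabla,\end{aligned}$$

where the second term is absent for $n=0$. Every term is nonnegative, the last by (1) and $p\le q$.

(c) Suppose $y=w$ and this well has room for exactly one particle. The second particle is pushed on, so the left side of (16) vanishes. Hence $K(\eta;y,y)=K(\eta;y,y+1)+\nabla$ for every function. For $U_iF$, both terms on the right are nonnegative by case (a).

This proves the claim. The semigroup generated by $\sum_iL_i$ is a Poisson mixture of powers of $x^{-1}\sum_iU_i$, so it too preserves admissibility. Fix the injection times, and let $F(\eta)$ be the mean of $F_0$ at time $t$, given the configuration $\eta$ at an earlier time. Then $F$ is admissible. Moreover, $F(A_w\eta)-F(\eta)$ is the mean of $p^{n_{x+1}(t)}$ on the event that the particle added at $w$ has reached the sink.

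For an initial configuration $\eta$, (3) now gives

$$\langle p^H;T\le t\rangle=p^{-N(0)}[F(A_1\eta)-F(\eta)].$$

Adding a particle to a well $w$ with room raises $N(0)$ by one. Since $K(\eta;1,w)\ge0$, it also multiplies the bracket by at least $p$. The average is therefore increasing in $\eta$. The measure (2) increases stochastically with its fugacity, and the first line of (14) follows.

For the second line, condition on the history up to a time $s$, at which the two copies are $\eta$ and $A_w\eta$. Since $p^{n_{x+1}}=1+(p-1)F_0$, the conditional mean of $p^{n_{x+1}(t)}\mathbf 1_{\{T>t\}}$ is $1+pF(\eta)-F(A_w\eta)$. One more injection at time $s$ replaces $\eta$ by $A_1\eta$, and changes this mean by $-K(\eta;1,w)\le0$. Raising $\phi$ only adds injections, so (14) is proved.

We combine (14) with the identity of Rains and of Emrah, Janjigian and Seppäläinen [13]. Put $m(z)=zt-R(z)=\langle H\rangle$ and $M(\theta)=m(ze^\theta)-m(z)$, and keep $\tilde H=H-m(z)$ in all ensembles. The identity reads

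$$\ln\langle e^{(\theta-\phi)\tilde H}\rangle_{\theta,\phi}=\int_\phi^\theta M(u)\,du. \tag{17}$$

Indeed, the factor $e^{(\theta-\phi)I(t)}$ changes the injection rate to $ze^\theta$ and produces the constant $\exp[zt(e^\theta-e^\phi)]$. The chain is then stationary, so the remaining factor $e^{(\phi-\theta)N(t)}$ averages to $\prod_iZ_i(ze^\phi)/Z_i(ze^\theta)$. Since $d\sum_i\ln Z_i/d\ln z=R$, this gives (17).

The cumulant bounds show that, for $|\theta|\le1$,

$$M'(\theta)=\Delta e^\theta+\psi(\theta),\qquad \psi(0)=0,\quad\psi'(0)=V,\quad|\psi'|,|\psi''|\le C_0x, \tag{18}$$

where $C_0$ depends only on $q$.

To obtain (11) we adapt the Cauchy–Schwarz argument of [13]. Take $0<\lambda\le\lambda_0$. We apply (14) with $\lambda=0$, then the Cauchy–Schwarz inequality, then (14) again, and finally (17). This gives

$$\mathrm P(T\le t)^2\le\mathrm P_{0,\lambda}(T\le t)^2\le\langle e^{\lambda\tilde H}\rangle_{2\lambda,\lambda}\,\langle e^{-\lambda\tilde H}\rangle_{0,\lambda}=\exp\Big[\int_\lambda^{2\lambda}\!M-\int_0^\lambda\!M\Big],$$

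$$\mathrm P(T>t)^2\le\mathrm P_{-\lambda,0}(T>t)^2\le\langle e^{\lambda\tilde H}\rangle_{-\lambda,-2\lambda}\,\langle e^{-\lambda\tilde H}\rangle_{-\lambda,0}=\exp\Big[\int_{-2\lambda}^{-\lambda}\!M-\int_{-\lambda}^0\!M\Big].$$

Choose $t$ so that $\Delta=-r$ in the first line and $\Delta=r$ in the second. If the first choice makes $t$ negative, the event is empty. By (18) and $e^{-2\lambda}>1/2$, both exponents are at most $-r\lambda^2/2+2C_0x\lambda^3$. For $\lambda=\min\{\lambda_0,\,r/(8C_0x)\}$ this is at most $-r\lambda^2/4$, which proves (11).

Integrating (11) gives $\langle|Y|\rangle\le Cx^{2/3}$ and $\langle Y^4\rangle\le Cx^{8/3}$. The first bound and (8) give (12). If $V>70$, Hölder's inequality and (9) give

$$\langle|Y|\rangle\ge\frac{\langle Y^2\rangle^{3/2}}{\langle Y^4\rangle^{1/2}}\ge cV^2x^{-4/3}.$$

With (8), this proves the last assertion of (II).

For (13), split $\langle e^{\lambda\tilde H}\rangle$ according to whether $T\le t$. By (14) it is at most $\langle e^{\lambda\tilde H}\rangle_{\lambda,0}+\langle e^{\lambda\tilde H}\rangle_{0,-\lambda}$. It is also at least each of these two terms, because an extra initial particle cannot raise $H$ and an extra injection cannot lower it. Thus

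$$\max_\pm e^{\Lambda_\pm}\le\langle e^{\lambda\tilde H}\rangle\le e^{\Lambda_+}+e^{\Lambda_-},\qquad\Lambda_+=\int_0^\lambda\!M,\quad\Lambda_-=\int_{-\lambda}^0\!M. \tag{19}$$

Static quantities therefore fix the generating function to within a factor of two, in every sample and at every time. Expanding (19) by means of (18) gives (13), and completes the proof of (II).

We now let the wells form a stationary ergodic random sequence. The wave speed is $c_0=z/\bar\chi$. Set $x=\lfloor c_0t\rfloor$ and $W_x=\sum_{i\le x}(\chi_i-\bar\chi)$, so that $\Delta$ differs from $-W_x$ by at most $\bar\chi$. The symbol $\asymp$ will mean that the ratio of the two sides lies between positive nonrandom constants for all large $t$.

**(III)** *For stationary ergodic wells obeying (1),*

$$S^2(t)\asymp t^{2/3}+|W_x|\ \ \text{almost surely},\qquad\overline{S^2(t)}\asymp t^{2/3}+\overline{|W_x|}. \tag{20}$$

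*For independent, identically distributed wells, $S^2(t)\asymp t^{2/3}$ almost surely and on average. Furthermore, for such wells and $1\ll s\ll t^{2/3}$, almost surely*

$$\ln\mathrm P\big(\tilde H>s\,(V/2)^{1/3}\big)=-\big(\tfrac23+o(1)\big)s^{3/2}. \tag{21}$$

By the ergodic theorem, $V/x$ tends to $\overline{\chi-\kappa}>0$. Both parts of (20) then follow from (II). For independent wells the $\chi_i$ are independent and bounded. Hence $\overline{|W_x|}\le Cx^{1/2}$, and $|W_x|$ is almost surely at most of order $\sqrt{x\ln\ln x}$. This proves the conjecture for the class (1). It also confirms the estimate in [1] that the disorder in the wave speed contributes a subleading term of order $t^{1/2}$.

To obtain (21), put $\lambda=\xi s^{1/2}(V/2)^{-1/3}$ in (13). Then $s^{-3/2}\ln\langle e^{\lambda\tilde H}\rangle\to\xi^3/3$ for every $\xi>0$. Chebyshev's inequality at $\xi=1$ gives the upper bound. Under the measure tilted by $e^{\lambda\tilde H}$, the same limit shows that $\tilde H/[s(V/2)^{1/3}]\to\xi^2$ in probability. Undoing the tilt and letting $\xi\downarrow1$ gives the lower bound. Equation (21) agrees with the upper tail of the Baik–Rains law of stationary KPZ growth [14]. The disorder enters only through $V$.

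Equation (20) is also a sharp criterion for the relevance of disorder: the exponent is unchanged precisely when the fluctuations of $\sum_i\chi_i$ grow no faster than $x^{2/3}$. For an example, take wells of unit depth, with two distinct rates $\epsilon_A$ and $\epsilon_B$ assigned according to the sign of $g_i$. Here $g_i$ is a centred Gaussian sequence with covariance $(1+|i-j|)^{-a}$, where $0<a<1$. Since $\chi_i=z\epsilon_i/(z+\epsilon_i)^2$, the sum $W_x$ is a nonzero multiple of $\Sigma=\sum_{i\le x}\operatorname{sgn}g_i$ unless $z^2=\epsilon_A\epsilon_B$. We exclude this value of $z$.

Let $G=\sum_{i\le x}g_i$, so that $\overline{G^2}\asymp x^{2-a}$. The signs of two centred jointly Gaussian variables with correlation $\varrho\ge0$ have covariance $(2/\pi)\arcsin\varrho$, which lies between $2\varrho/\pi$ and $\varrho$. Therefore

$$\tfrac2\pi\big(\overline{G^2}\big)^{1/2}\le\overline{\Sigma\operatorname{sgn}G}\le\overline{|\Sigma|}\le\big(\overline{G^2}\big)^{1/2}.$$

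By (20), the disorder-averaged correlation function has the exponent

$$\beta=\max\Big\{\frac13,\ \frac{2-a}4\Big\}, \tag{22}$$

although $c_0\ne0$. The excess for $a<2/3$ comes entirely from the sample-dependent arrival time. At $t=X/z$, (II) again gives $\operatorname{Var}H\asymp x^{2/3}$.

The conjecture can fail even for independent wells, the setting of [1]. Take $\epsilon_i(n)=\epsilon_0n/l_i$ and $z<\epsilon_0$. Let the probability that $l_i>k$ be asymptotic to $k^{-\gamma}$, with $1<\gamma<3/2$. Then $\pi_i$ is a Poisson law of mean $zl_i/\epsilon_0$, conditioned on $n\le l_i$. The effect of the conditioning is exponentially small in $l_i$, so $\chi_i-zl_i/\epsilon_0$ is bounded. The density is finite, and $0<c_0<\infty$. However, $x^{-1/\gamma}W_x$ converges in distribution to a nondegenerate stable variable. The bound $S^2\ge|\Delta|$ in (8) does not require (1). It shows that $\overline{S^2(t)}$ is at least of order $t^{1/\gamma}\gg t^{2/3}$, and that $t^{-2/3}S^2(t)\to\infty$ in probability.

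To summarize, the variance of the height in the DDPP is the mean distance between the observation time and the transit time of an added particle, multiplied by the current. For all nondecreasing rates, nonzero curvature forces the root-mean-square spread of the transit time to be at least of order $x^{2/3}$. For uniformly convex rates this order is exact, and independent disorder leaves both $\beta=1/3$ and the KPZ upper tail unchanged. Long-range correlations or broadly distributed depths can raise $\beta$ at nonzero wave speed. We have not proved $S^2\asymp t^{2/3}$ outside the class (1), where (I) controls only the second moment of the transit time. Nor have we found the full limiting distribution. The disordered exclusion process of [1], whose steady state is not known explicitly, lies outside the present method.

---

[1] G. Tripathy and M. Barma, Phys. Rev. Lett. **78**, 3039 (1997); arXiv:cond-mat/9704218.

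[2] H. van Beijeren, R. Kutner and H. Spohn, Phys. Rev. Lett. **54**, 2026 (1985); M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[3] K. Jain and M. Barma, arXiv:cond-mat/0305098; M. Barma, arXiv:cond-mat/0607265; A. Haldar and A. Basu, arXiv:2004.07706.

[4] L. Petrov, *PushTASEP in inhomogeneous space*, arXiv:1910.08994.

[5] M. Balázs, J. Komjáthy and T. Seppäläinen, *Microscopic concavity and fluctuation bounds in a class of deposition processes*, arXiv:0808.1177.

[6] B. Landon and P. Sosoe, arXiv:2208.01507 and arXiv:2308.16812.

[7] B. Kołodziejek, E. Sorensen and X. Zeng, *KPZ and Edwards–Wilkinson scale fluctuation bounds for a generalized class of lattice growth models*, arXiv:2612.24334.

[8] J. Quastel and B. Valkó, *Diffusivity of lattice gases*, arXiv:1211.3716; Commun. Math. Phys. **273**, 379 (2007).

[9] B. Doyon, *Diffusion and superdiffusion from hydrodynamic projections*, arXiv:1912.01551.

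[10] P. J. Burke, Oper. Res. **4**, 699 (1956); F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979).

[11] P. A. Ferrari and L. R. G. Fontes, Ann. Probab. **22**, 820 (1994); M. Balázs and T. Seppäläinen, J. Stat. Phys. **127**, 431 (2007).

[12] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chap. 4.

[13] E. M. Rains, arXiv:math/0004082; E. Emrah, C. Janjigian and T. Seppäläinen, arXiv:2004.04285, and *Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique*, Probab. Math. Phys. **4**, 609 (2023).

[14] J. Baik and E. M. Rains, J. Stat. Phys. **100**, 523 (2000).
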